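\documentclass[aps, prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rc}{\mathrm{c}}

\begin{document}

\title{A sharp bound on the electromagnetic Casimir force in Randall-Sundrum spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kaluza-Klein modes of a bulk electromagnetic field are known to strengthen the Casimir attraction between perfectly conducting plates that fill the extra dimension of the Randall-Sundrum model. We derive the exact finite temperature force for plates whose currents have an arbitrary space of profiles in the extra dimension, keeping all the modes and their mixing. If this space has dimension $N$, the force is at most $N$ times the $4D$ Casimir force in magnitude, and the constant $N$ is optimal. In particular, the force between plates on the visible brane is strictly weaker than in $4D$, so the Kaluza-Klein correction has the opposite sign to the known one. These bounds hold for all separations, temperatures and plate thicknesses. We also show that identical plates attract at least as strongly as in $4D$ at every separation if and only if they can carry a current with the profile of the zero mode. Otherwise the force at large separation $a$ is reduced by a relative amount at least of order $1/a$.
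\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The Casimir force has often been proposed as a probe of extra dimensions. In $4D$ and at zero temperature, perfectly conducting plates of area $A$ at distance $a$ feel the force \cite{Casimir}
\begin{equation*}F_0=-\frac{\pi^2\hbar cA}{240a^4}.\end{equation*}
We also write $F_0$ for its extension to temperature $T$. Corrections to $F_0$ in the Randall-Sundrum (RS) model \cite{RS} were estimated from a scalar analogy in \cite{FTZ}. For a flat extra dimension, Edery and Marachevsky \cite{EM} treated the Kaluza-Klein excitations as Proca fields, each of which has two discrete modes and one continuum mode \cite{BD}. Teo \cite{Teo} solved the electromagnetic problem in RS spacetime for two boundary conditions, called $4D$ and $5D$ induced, and proved that the forces are attractive with
\begin{equation}\label{teo}|F_0|<|F_{4D}|<|F_{5D}|\end{equation}
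at every temperature. Real metals were considered in \cite{Teo2}.

In these works each Kaluza-Klein mode obeys its own boundary condition. Flachi and Tanaka \cite{FT} observed that this amounts to extending the plates through the bulk, and argued that it overestimates the force. A plate on a brane constrains only one combination of the modes. They studied that condition perturbatively, for a scalar field truncated to two modes. The related problem of one dark photon was discussed in \cite{AS}. We know of no counterpart of \eqref{teo} for the full electromagnetic tower when the plates do not fill the bulk.

We work with the RS metric
\begin{equation*}ds^2=e^{-2\kappa|y|}\eta_{ab}dx^adx^b-dy^2,\qquad 0\leq y\leq\pi R,\end{equation*}
with the visible brane at $y=\pi R$. The potential is expanded as $V_a=\sum_{n\geq0}A^n_a(x)f_n(y)$, where the $f_n$ are real, orthonormal in $L^2(0,\pi R)$, and satisfy \cite{DHR}
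\begin{equation*}-\pa_y\left(e^{-2\kappa y}\pa_yf_n\right)=m_n^2f_n,\qquad f_n'(0)=f_n'(\pi R)=0.\end{equation*}
Here $f_0$ is constant, $0=m_0<m_1<\ldots$, and $m_n$ grows linearly with $n$. Let $M=\text{diag}(m_n)$.

A current density $j^a(x)\rho(y)$ couples to the $n^{\text{th}}$ mode with strength $\rho_n=\int\rho f_ndy$. We call the distribution $\rho$ a \emph{profile} if $\sum_n|\rho_n|^2/(p^2+m_n^2)<\infty$ for $p>0$. Delta functions are profiles. A plate is described by the space $\cS\neq0$ of profiles that its currents can have, which we take to be closed in this norm. It is perfectly conducting if
\begin{equation}\label{bc}\int_0^{\pi R}\rho(y)F_{ab}(x,y)dy=0\quad\text{inside the plate, for all }\rho\in\cS.\end{equation}
For a plate on the visible brane, $\cS$ is spanned by $\delta(y-\pi R)$. For a plate with layers on $N$ branes, it is spanned by $N$ delta functions. For a plate occupying a closed set $\Omega\subset[0,\pi R]$, it consists of all profiles supported in $\Omega$. The case $\Omega=[0,\pi R]$ is the $4D$ condition of \cite{Teo}.

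Let $F_{\cS}$ be the force between two plates with profile space $\cS$. Our main result is that
\begin{equation}\label{main}|F_{\cS}|\leq N|F_0|,\qquad N=\dim\cS,\end{equation}
for all $a$, $T$, $\kappa$, $R$ and plate thicknesses. The inequality is strict unless $\cS$ is spanned by $f_0$, and the constant is optimal for every $N$. So the force is limited by the number of independent currents in the plates, however many Kaluza-Klein modes are light.

Section \ref{s2} derives the exact force, and Section \ref{s3} estimates its discrete and continuum parts. Section \ref{s4} proves \eqref{main}. Section \ref{s5} determines the spaces $\cS$ for which the enhancement in \eqref{teo} survives. From now on $\hbar=c=k_B=1$.

\section{Casimir effect with general current profiles}\label{s2}
Write $x=x^1$, and let the plates occupy $-a/2-t_l\leq x\leq-a/2$ and $a/2\leq x\leq a/2+t_r$, with $0<t_l,t_r\leq\infty$. Following \cite{BRW,LK}, we impose \eqref{bc} in the Euclidean functional integral by Lagrange multipliers. These are conserved currents $J_a=(J_a^n)$, supported in the plates, with values in $\cS$. Integrating out the electromagnetic field leaves a Gaussian integral over the currents, with kernel $(p^2+m_n^2)^{-1}$ at Euclidean $4D$ momentum $p$.

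Fix the momentum $\mathbf{q}=(\xi_\ell,k_2,k_3)$ along the plates, where $\xi_\ell=2\pi\ell T$. Let $k$ be the momentum conjugate to $x$, and put
\begin{equation*}q=|\mathbf{q}|,\quad p^2=k^2+q^2,\quad q_n=\sqrt{q^2+m_n^2},\quad Q=\text{diag}(q_n),\quad\Delta_n=\frac{q_n-q}{q_n+q}.\end{equation*}
The two components of the current orthogonal to $\mathbf{q}$ and to the $x$ axis are unconstrained. By conservation, the components along $x$ and $\mathbf{q}$ have the form $(qJ,i\pa_xJ)$, with $J$ supported in the plates. Hence there are three decoupled sectors, each described by one $\cS$-valued function $J(x)=(J_n(x))$. In the terminology of \cite{BD}, two are discrete (d) and one is the continuum sector (c). Their quadratic forms are
\begin{equation}\label{norms}
\|J\|_{\rd}^2=\sum_n\int\frac{dk}{2\pi}\frac{|\hat J_n(k)|^2}{p^2+m_n^2},\hspace{1cm}
\|J\|_{\rc}^2=\sum_n\int\frac{dk}{2\pi}\frac{p^2|\hat J_n(k)|^2}{p^2+m_n^2}.
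\end{equation}
In position space the kernels are $G_n=e^{-q_n|x-x'|}/(2q_n)$ and $\delta(x-x')-m_n^2G_n$. We omit the sector label in formulas that hold for both.

On the Hilbert space of currents of finite norm in one plate, define a map $\alpha$ into $\ell^2$ by
\begin{equation*}
(\alpha_{\rd}J)_n=\frac{1}{\sqrt{2q_n}}\int e^{-q_n|x|}J_n(x)dx,\hspace{1cm}(\alpha_{\rc}J)_n=\frac{m_n}{\sqrt{2q_n}}\int e^{-q_n|x|}J_n(x)dx.
\end{equation*}
Let $X=\alpha\alpha^{\dagger}$, so that
\begin{equation}\label{var}(v,Xv)=\sup_J\frac{|(v,\alpha J)|^2}{\|J\|^2}.\end{equation}
This shows that $X$ increases with the thickness of the plate and with $\cS$.

For points in different plates the kernels factorize, and the inner product of $J_l$ with $J_r$ is $\pm(\alpha_lJ_l,\alpha_rJ_r)$. The determinant of the quadratic form, divided by those of the isolated plates, is therefore $\det(1-X_lX_r)$. With the notation
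\begin{equation*}\langle h\rangle=\frac{AT}{\pi}\sum_{\ell=0}^{\infty}\!{}'\int_{\xi_\ell}^{\infty}h(q)\,q\,dq,\end{equation*}
in which the prime halves the term $\ell=0$, the free energy of interaction is
\begin{equation}\label{energy}
E_{\cS}=\frac12\Bigl\langle2\ln\det\left(1-X_{l,\rd}X_{r,\rd}\right)+\ln\det\left(1-X_{l,\rc}X_{r,\rc}\right)\Bigr\rangle.
\end{equation}
This is a determinant formula of the type used in \cite{KK}. At $T=0$, the sum $T\sum'$ becomes $\int_0^\infty d\xi/(2\pi)$.

Let $s=|x|-a/2$ be the depth inside a plate of thickness $t$. Then $\alpha=e^{-Qa/2}\alpha^0$, where $\alpha^0$ is defined with $s$ in place of $|x|$. Thus $X=e^{-Qa/2}\cR e^{-Qa/2}$, and the reflection operator $\cR=\alpha^0\alpha^{0\dagger}$ is independent of $a$.

First let $\cS$ contain all profiles, so that $\cR$ is diagonal. In the discrete sector, $(\alpha^0J)_n$ is the inner product of $J_n$ with the unit vector $\sqrt{2q_n}\,\delta(s)$. Hence $\cR_{\rd}=1$. In the continuum sector, take $J_n=e^{-qs}-\Delta_ne^{-2qt}e^{qs}$ on $[0,t]$. Direct integration gives, for $0<s<t$,
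\begin{equation*}
(1-m_n^2G_n)J_n=\frac{q_n+q}{2q_n}\left(1-\Delta_n^2e^{-2qt}\right)e^{-q_ns},\hspace{0.7cm}m_n^2\int_0^tJ_ne^{-q_ns}ds=(q_n-q)\left(1-e^{-2qt}\right).
\end{equation*}
By the first identity and the Cauchy-Schwarz inequality, this current attains the supremum in \eqref{var}. It follows that
\begin{equation*}(\cR_{\rc})_{nn}=\frac{\Delta_n\left(1-e^{-2qt}\right)}{1-\Delta_n^2e^{-2qt}}\leq\Delta_n.\end{equation*}
With these values, \eqref{energy} is exactly the free energy found in \cite{Teo} by mode summation under the $4D$ condition.

For any $\cS$, monotonicity now gives
\begin{equation}\label{Xbound}0\leq X_{\rd}\leq e^{-Qa},\hspace{1cm}0\leq X_{\rc}\leq\text{diag}\left(\Delta_ne^{-q_na}\right).\end{equation}
In particular, the determinants converge and can be differentiated. Since $\pa_aX=-(QX+XQ)/2$, the force is
\begin{equation}\label{force}
F_{\cS}=-\frac{\pa E_{\cS}}{\pa a}=-\langle2P_{\rd}+P_{\rc}\rangle,\hspace{1cm}P=\text{Re}\Tr\left[QX_lX_r(1-X_lX_r)^{-1}\right].
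\end{equation}
When $\cS$ is spanned by $f_0$, this reduces to $F_0=-\langle2P_0\rangle$ with $P_0(q)=q/(e^{2qa}-1)$. When $t_l=t_r$, we have $X_l=X_r$, so $P\geq0$ and the force is attractive, as expected from reflection symmetry \cite{KK}.

Formula \eqref{force} also applies to plates with different profile spaces. Suppose that the left plate is semi-infinite, and let $Z=e^{-Qa}\cR_le^{-Qa}$. This is the operator \eqref{var} of the left plate, with the origin of $x$ moved to the face of the right plate. Increasing $a$ shrinks the set of currents in the supremum, so $\pa_aZ\leq0$. Moreover,
\begin{equation*}P=\frac12\pa_a\ln\det(1-Z\cR_r)=\frac12\Tr\left[(-\pa_aZ)\left(\cR_r^{-1}-Z\right)^{-1}\right].\end{equation*}
Here and below, expressions containing the inverse of a nonnegative operator are defined by adding $\epsilon$ to that operator and letting $\epsilon\to0^+$. The right hand side is nonnegative and increases with $\cR_r$. Applying this to each plate in turn, we conclude that \emph{semi-infinite plates attract, and enlarging $\cS$ never weakens the attraction}. For such plates $|F_{\cS}|\leq|F_{4D}|$, which confirms the expectation of \cite{FT}.

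\section{Bounds on the discrete and continuum mode contributions}\label{s3}
In this section $\cS$ is arbitrary and is the same for both plates.

\vspace{0.2cm}\noindent
\textbf{A. Removing the thicknesses.} By \eqref{Xbound}, $\|X\|\leq r<1$, where
\begin{equation}\label{r}r_{\rd}=e^{-qa},\hspace{1cm}r_{\rc}=\max_{z\geq q}\frac{z-q}{z+q}e^{-za}.\end{equation}
Put $\eta=r/(1+r)$, and let $X_\infty$ be the operator of a semi-infinite plate. We claim that
\begin{equation}\label{PW}|P|\leq\eta W,\hspace{1cm}W=\Tr\left[QX_\infty(1-X_\infty)^{-1}\right].\end{equation}
On $\ell^2\oplus\ell^2$, let $D=X_l^{1/2}\oplus X_r^{1/2}$, let $\Sigma$ exchange the two summands, and let $H=D\Sigma D$. Then $H$ is self-adjoint and $\|H\|\leq r$. Let $b_n=(e_n,e_n)/\sqrt2$, where $e_n$ is the standard basis of $\ell^2$. Expanding in powers of $H$ shows that
\begin{equation*}P=\sum_nq_n\left(b_n,DH(1-H^2)^{-1}Db_n\right).\end{equation*}
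For real $|h|\leq r$ we have $\pm h/(1-h^2)\leq\eta/(1\mp h)$. Therefore
\begin{equation*}\pm P\leq\eta\sum_nq_n\left(b_n,D(1\mp H)^{-1}Db_n\right)=\eta\sum_nq_n\left(b_n,(D^{-2}\mp\Sigma)^{-1}b_n\right).\end{equation*}
The last expression increases with $X_l$ and $X_r$. Replacing both by $X_\infty$ turns it into $\eta\Tr[QX_\infty(1\mp X_\infty)^{-1}]\leq\eta W$. This proves \eqref{PW}.

To estimate $W$, we use the identity $X_\infty(1-X_\infty)^{-1}=\alpha(1-\alpha^\dagger\alpha)^{-1}\alpha^\dagger$ in the form
\begin{equation}\label{diag}\left[X_\infty(1-X_\infty)^{-1}\right]_{nn}=\sup_J\frac{|(\alpha J)_n|^2}{\|J\|^2-\|\alpha J\|^2},\end{equation}
where $J$ is supported in $x\geq a/2$. Let $\Pi_p$ be the orthogonal projection of $\ell^2$ onto $(p^2+M^2)^{-1/2}\cS$, and let $w_n(p)=(\Pi_p)_{nn}$. Then $0\leq w_n\leq1$, $\sum_nw_n=\dim\cS$, and
\begin{equation}\label{w}\frac{|\rho_n|^2}{p^2+m_n^2}\leq w_n(p)\sum_j\frac{|\rho_j|^2}{p^2+m_j^2}\qquad\text{for all }\rho\in\cS.\end{equation}

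\vspace{0.2cm}\noindent
\textbf{B. Discrete modes.} The denominator in \eqref{diag} has the kernel $G_n-e^{-q_n(x+x')}/(2q_n)$, which is the Dirichlet Green function on $x>0$. For $x'=a/2\leq x$, this kernel equals $e^{-q_nx}\sinh(q_na/2)/q_n$. In terms of the sine transform $\tilde J(k)=\int J(x)\sin kx\,dx$, we thus have
\begin{gather*}
\|J\|^2-\|\alpha J\|^2=\frac2\pi\int_0^\infty\sum_j\frac{|\tilde J_j(k)|^2}{p^2+m_j^2}dk,\\
(\alpha J)_n=\frac{\sqrt{q_n/2}}{\sinh(q_na/2)}\,\frac2\pi\int_0^\infty\frac{\sin(ka/2)\tilde J_n(k)}{p^2+m_n^2}dk.
\end{gather*}
Since $\tilde J(k)\in\cS$, we can apply \eqref{w} at each $k$, followed by the Cauchy-Schwarz inequality in $k$. This gives
\begin{equation}\label{Wd}
W_{\rd}\leq\frac1\pi\int_0^\infty\sin^2\frac{ka}{2}\sum_n\frac{\sigma(q_n)w_n(p)}{p^2+m_n^2}dk,\hspace{1cm}\sigma(z)=\frac{z^2}{\sinh^2(za/2)}.
\end{equation}
The function $\sigma$ is decreasing. We will also use
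\begin{equation}\label{g}
I(z)=\frac1\pi\int_0^\infty\frac{\sin^2(ka/2)}{k^2+z^2}dk=\frac{1-e^{-za}}{4z},\hspace{0.6cm}g(z)=\sigma(z)I(z)=\frac{z}{e^{za}-1},\hspace{0.6cm}P_0(q)=\eta_{\rd}\,g(q).
\end{equation}

\vspace{0.2cm}\noindent
\textbf{C. Continuum mode.} Here we bound the denominator in \eqref{diag} from below by $\|J\|^2-\|\alpha^0J\|^2$. The kernel of this form is the delta function minus $m_n^2$ times the Neumann Green function on $s>0$. In terms of the cosine transform $\tilde J(k)=\int J\cos ks\,ds$,
\begin{gather*}
\|J\|^2-\|\alpha^0J\|^2=\frac2\pi\int_0^\infty\sum_j\frac{p^2|\tilde J_j(k)|^2}{p^2+m_j^2}dk,\\
(\alpha J)_n=m_ne^{-q_na/2}\sqrt{\frac{q_n}{2}}\,\frac2\pi\int_0^\infty\frac{\tilde J_n(k)}{p^2+m_n^2}dk.
\end{gather*}
The same two inequalities yield
\begin{equation}\label{Wc}
W_{\rc}\leq\frac1\pi\int_0^\infty\sum_nq_n^2e^{-q_na}\frac{m_n^2w_n(p)}{p^2(p^2+m_n^2)}dk.
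\end{equation}

\section{Casimir effect with finitely many current profiles}\label{s4}
Let $\dim\cS=N<\infty$. Equations \eqref{PW}, \eqref{Wd} and \eqref{g} already give $|P_{\rd}|\leq NP_0$. The difficulty is the continuum mode, which has no counterpart in $F_0$. We show that its contribution at momentum $q$ is outweighed by the shortfall of the discrete modes at a larger momentum $u$. In this section we choose the unit of length so that $a=1$, and abbreviate $\bar z=\sqrt{1+z^2}$.

\vspace{0.2cm}\noindent
\textbf{A. Two properties of the weights.} Both contributions are controlled by
\begin{equation*}\tau(p)=\sum_n\frac{m_n^2w_n(p)}{p^2(p^2+m_n^2)}=\frac{N}{p^2}-\sum_n\frac{w_n(p)}{p^2+m_n^2}.\end{equation*}
This function is strictly positive unless $\cS$ is spanned by $f_0$. In that case $F_{\cS}=F_0$, and we exclude it from now on.

Restrict the form $\sum_nm_n^2|v_n|^2$ by the $N$ conditions $\sum_n\rho_n^*v_n=0$, $\rho\in\cS$, and call its eigenvalues $\tilde m_0^2\leq\tilde m_1^2\leq\ldots$. The min-max principle gives $m_j\leq\tilde m_j\leq m_{j+N}$. The map $(p^2+M^2)^{1/2}$ takes the restricted domain onto the range of $1-\Pi_p$. Hence the nonzero eigenvalues of $(1-\Pi_p)(p^2+M^2)^{-1}(1-\Pi_p)$ are $(p^2+\tilde m_j^2)^{-1}$, and their sum is $\sum_n(1-w_n)/(p^2+m_n^2)$. Put $\hat m_n=0$ for $n<N$ and $\hat m_n=\tilde m_{n-N}$ for $n\geq N$. Then $\hat m_n\leq m_n$ and
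\begin{equation}\label{shift}
\tau(p)=\sum_n\left(\frac{1}{p^2+\hat m_n^2}-\frac{1}{p^2+m_n^2}\right)=\int_0^\infty\frac{\nu(\lambda)d\lambda}{(p^2+\lambda)^2},\qquad0\leq\nu\leq N.
\end{equation}
Here $\nu(\lambda)$ counts the $n$ with $\hat m_n^2\leq\lambda<m_n^2$. It is a spectral shift function in the sense of Lifshits and Krein.

The second property is
\begin{equation}\label{mono}\sum_n\frac{m_n^2w_n(p)}{\bar p^2+m_n^2}\leq\sum_n\frac{m_n^2w_n(\bar p)}{\bar p^2+m_n^2}=\bar p^2\tau(\bar p).\end{equation}
To prove it, let $B=(p^2+M^2)(\bar p^2+M^2)^{-1}$, and let $U$ be an isometry from $\mathbb{C}^N$ onto the range of $\Pi_p$. Then $\Pi_{\bar p}=B^{1/2}U(U^\dagger BU)^{-1}U^\dagger B^{1/2}$. Since $U^\dagger B^2U\geq(U^\dagger BU)^2$,
\begin{equation*}\Tr(\Pi_{\bar p}B)=\Tr\left[(U^\dagger BU)^{-1}U^\dagger B^2U\right]\geq\Tr(U^\dagger BU)=\Tr(\Pi_pB).\end{equation*}
Now $M^2(\bar p^2+M^2)^{-1}=\bar p^2B-p^2$, and both projections have trace $N$. This gives \eqref{mono}.

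Finally, define
\begin{equation*}L(q)=\int_0^\infty\frac{\nu(\lambda)d\lambda}{(1+q^2+\lambda)^{3/2}}.\end{equation*}
It is finite and positive, and $\bar q^3L(q)$ increases with $q$.

\vspace{0.2cm}\noindent
\textbf{B. Discrete modes.} Use $\sigma(q_n)\leq\sigma(q)$ in \eqref{Wd}, and then \eqref{g} and \eqref{shift}. With $z=\sqrt{q^2+\lambda}$,
\begin{equation*}
Ng(q)-W_{\rd}\geq\frac{\sigma(q)}{\pi}\int_0^\infty\tau(p)\sin^2\frac k2\,dk=\frac{\sigma(q)}{8}\int_0^\infty\nu(\lambda)\chi(z)d\lambda,\hspace{0.7cm}\chi(z)=\frac{1-(1+z)e^{-z}}{z^3}.
\end{equation*}
From $e^z-1-z\geq z^2(3+z)/6$ and $8(1+z)\leq(3+z)^2$, we get
\begin{equation*}\frac{1}{\chi(z)}=z^3+\frac{z^3(1+z)}{e^z-1-z}\leq z^3+\frac{6z(1+z)}{3+z}\leq z^3+\frac34z^2+\frac94z.\end{equation*}
Setting $z=\tan\theta$, this implies
\begin{equation*}\frac{1}{\bar z^3\chi(z)}\leq\frac{9\sin\theta-5\sin^3\theta}{4}+\frac34\sin^2\theta\cos\theta\leq\frac32\sqrt{\frac35}+\frac{1}{2\sqrt3}<\frac32.\end{equation*}
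Together with \eqref{PW}, we obtain
\begin{equation}\label{deficit}NP_0(q)-|P_{\rd}(q)|\geq\frac{1}{12}\eta_{\rd}(q)\sigma(q)L(q).\end{equation}

\vspace{0.2cm}\noindent
\textbf{C. Continuum mode.} The function $(1+z^2)e^{-z}$ is decreasing, so
\begin{equation*}q_n^2e^{-q_n}\frac{\bar p^2+m_n^2}{p^2+m_n^2}=q_n^2e^{-q_n}\left(1+\frac{1}{k^2+q_n^2}\right)\leq(1+q_n^2)e^{-q_n}\leq\bar q^2e^{-q}.\end{equation*}
Insert this in \eqref{Wc}, and use \eqref{mono} and \eqref{shift}. Again with $z=\sqrt{q^2+\lambda}$,
\begin{equation*}
qW_{\rc}\leq\frac{q\bar q^2e^{-q}}{\pi}\int_0^\infty\left(1+\frac{1}{p^2}\right)\tau(\bar p)dk=\bar q^2e^{-q}\int_0^\infty\frac{\nu(\lambda)}{4\bar z^3}\left[q+\frac{q+2\bar z}{(q+\bar z)^2}\right]d\lambda.
\end{equation*}
The square bracket is at most $q+2/(q+\bar q)=2\bar q-q\leq2\bar q$. Therefore
\begin{equation}\label{excess}q|P_{\rc}(q)|\leq\frac12\eta_{\rc}(q)e^{-q}\bar q^3L(q).\end{equation}

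\vspace{0.2cm}\noindent
\textbf{D. Comparison.} The maximum in \eqref{r} is attained at $z=u$, where
\begin{equation*}u=\sqrt{q^2+2q},\hspace{0.8cm}q<u<\bar u=1+q,\hspace{0.8cm}u\,du=(1+q)dq.\end{equation*}
Since $(u+q)/(u-q)=1+q+u$, we have
\begin{equation}\label{eta}\frac{1}{\eta_{\rc}(q)}=1+(1+q+u)e^u\geq(1+q)(1+e^u)=\frac{1+q}{\eta_{\rd}(u)}.\end{equation}
We also need
\begin{equation}\label{sigma}\sigma(u)>3(1+q)e^{-q}\qquad\text{for }q>0.\end{equation}
The right hand side is decreasing, and $\sinh z\leq ze^{z^2/6}$ gives $\sigma(u)\geq4-u^2/3$. For $q\leq1$ this is at least $3$, which suffices. For $1\leq q\leq3/2$ it is at least $9/4>6/e$, which again suffices. For $q\geq3/2$ we have $q(q+2)\geq2.1(1+q)$, so
\begin{equation*}\sigma(u)>4u^2e^{-u}>4q(q+2)e^{-1-q}\geq\frac{8.4}{e}(1+q)e^{-q}>3(1+q)e^{-q}.\end{equation*}

Starting from \eqref{excess}, apply the monotonicity of $\bar q^3L(q)$ together with \eqref{eta}, then \eqref{sigma}, and then \eqref{deficit}:
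\begin{align*}
q|P_{\rc}(q)|&\leq\frac12\eta_{\rd}(u)(1+q)^2e^{-q}L(u)\\
&<\frac{1+q}{6}\eta_{\rd}(u)\sigma(u)L(u)\leq2(1+q)\bigl[NP_0(u)-|P_{\rd}(u)|\bigr].
\end{align*}
Integrate over $q\geq\xi$ and change the variable to $u$ on the right. The integrand there is positive and $u\geq q$, so for every $\xi\geq0$,
\begin{equation*}\int_\xi^\infty|P_{\rc}(q)|\,q\,dq<2\int_\xi^\infty\bigl[NP_0(u)-|P_{\rd}(u)|\bigr]u\,du.\end{equation*}
Summing over the Matsubara frequencies in \eqref{force}, or integrating over $\xi$ if $T=0$, gives $|F_{\cS}|<N|F_0|$. This completes the proof of \eqref{main}.

To see that the constant is optimal, let $\cS$ be spanned by $f_0,\ldots,f_{N-1}$. Then $P_{\rd}=\sum_{n<N}P_0(q_n)$ and $P_{\rc}\geq0$. Restoring $a$, we have $\langle P_0(q_n)\rangle/\langle P_0(q)\rangle\to1$ as $a\to0$. Hence $|F_{\cS}|/|F_0|\to N$.

A delta function is not a multiple of $f_0$. Thus \emph{the force between plates on the visible brane is strictly weaker than the $4D$ force, for every separation, temperature and thickness}. The chain \eqref{teo} extends to
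\begin{equation*}|F_{\text{brane}}|<|F_0|<|F_{4D}|<|F_{5D}|.\end{equation*}
The ratio $|F_{4D}|/|F_0|$ diverges as $a\to0$, since $F_{4D}$ contains the contributions $P_0(q_n)$ of all the modes. Extending the plates through the bulk therefore overestimates the force by an unbounded factor.

Integrating \eqref{main} over $a$ gives $|E_{\cS}|\leq N|E_0|$, where $E_0$ is the $4D$ free energy. This bound also holds for nonmagnetic dielectric plates with profile space $\cS$ and permittivity $\varepsilon(i\xi)\geq1$. Indeed, a finite permittivity adds a nonnegative form to \eqref{norms} within each plate. By \eqref{var} this lowers $X$, taken on the three sectors together, and so lowers the magnitude of the logarithm of the determinant.

\section{Criterion for the enhancement of the Casimir force}\label{s5}
We now allow $\cS$ to have any dimension and keep $a$ explicit.

If $f_0\in\cS$, then $\cS$ is the direct sum of the span of $f_0$ and $\cS'=\{\rho\in\cS:\rho_0=0\}$. The operators $X$ are block diagonal, and $F_{\cS}=F_0+F_{\cS'}$. For $t_l=t_r$ both terms are attractive, so $|F_{\cS}|\geq|F_0|$.

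Suppose instead that $f_0\notin\cS$. Since $\cS$ is closed, the Hahn-Banach theorem gives a function $v=\sum_nv_nf_n$ with $v_0\neq0$ that is annihilated by $\cS$ and satisfies
\begin{equation*}\int_0^{\pi R}|v|^2dy=1,\hspace{1cm}\mu^2=\sum_nm_n^2|v_n|^2=\int_0^{\pi R}e^{-2\kappa y}|v'|^2dy<\infty.\end{equation*}
For a plate occupying a proper closed subset $\Omega$, any normalized nonnegative bump function supported outside $\Omega$ will do. The vector $(p^2+M^2)^{1/2}v$ is orthogonal to the range of $\Pi_p$, whence
\begin{equation*}1-w_0(p)\geq\frac{p^2|v_0|^2}{p^2+\mu^2}.\end{equation*}
Using this in \eqref{Wd}, with $w_n\leq1$ for $n\geq1$, we find
\begin{equation*}W_{\rd}\leq g(q)-|v_0|^2\sigma(q)I\left(\sqrt{q^2+\mu^2}\right)+\sum_{n\geq1}g(q_n).\end{equation*}
The function $1/(4I(z))=z/(1-e^{-za})$ is at least $1/a$, and its derivative lies between $0$ and $1$. Hence $I(\sqrt{q^2+\mu^2})\geq I(q)/(1+\mu a)$. In the continuum sector, \eqref{Xbound} gives $W_{\rc}\leq\sum_{n\geq1}g(q_n)$, and $\eta_{\rc}\leq\eta_{\rd}\leq e^{-qa}$. Since $g(q_n)\leq e^{-m_na/2}/a$, it follows from \eqref{PW} that
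\begin{equation*}
|2P_{\rd}+P_{\rc}|\leq2P_0\left(1-\frac{|v_0|^2}{1+\mu a}\right)+\frac{3e^{-qa}}{a}\sum_{n\geq1}e^{-m_na/2}.
\end{equation*}
To compare the last term with $F_0$, put $c_\ell=(1+\xi_\ell a)e^{-\xi_\ell a}$. This sequence decreases, so $\sum'c_\ell\leq3\sum'c_{2\ell}$. Using also $e^{-2qa}\leq2aP_0$, we get
\begin{equation*}\langle e^{-qa}\rangle=\frac{AT}{\pi a^2}\sum_\ell{}'c_\ell\leq\frac{3AT}{\pi a^2}\sum_\ell{}'c_{2\ell}=12\langle e^{-2qa}\rangle\leq12a|F_0|.\end{equation*}
Consequently, for all $a$, $T$, $t_l$ and $t_r$,
\begin{equation}\label{large}\frac{|F_{\cS}|}{|F_0|}\leq1-\frac{|v_0|^2}{1+\mu a}+36\sum_{n\geq1}e^{-m_na/2}.\end{equation}
The last term is exponentially small at large $a$. We conclude that \emph{identical plates satisfy $|F_{\cS}|\geq|F_0|$ at all separations if and only if $f_0\in\cS$}. In particular, if the plates miss any open interval of the extra dimension, the force is weaker than in $4D$ beyond a distance that can be chosen independently of the temperature.

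The bound \eqref{large} also holds when the plates conduct in the $y$ direction within $\Omega$, as they do under the $5D$ induced condition. The discrete sectors are unchanged. In the remaining sector, the current at level $n\geq1$ has three components. Conservation fixes one combination of the $\mathbf{q}$ and $y$ components to be $-\pa_xJ_1^n/q_n$. This combination and $J_1^n$ together contribute the local term $\int|J_1^n|^2dx/q_n^2$, which does not couple the plates. The orthogonal combination has the kernel $G_n$, and it is absent for $n=0$. So in this sector $X\leq e^{-Qa}$ and $Xe_0=0$, which is all that was used above.

For plates on the visible brane we may take $v\propto1-e^{2\kappa(y-\pi R)}$. With $\beta=\pi\kappa R$, and up to relative errors of order $e^{-2\beta}$,
\begin{equation*}|v_0|^2=\frac{(\beta-\frac12)^2}{\beta(\beta-\frac34)},\hspace{1cm}\mu^2=\frac{2\kappa^2e^{-2\beta}}{\beta-\frac34}.\end{equation*}
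For $\kappa R=12$ this gives $|v_0|^2\approx0.99$ and $\mu\approx0.23\,\kappa e^{-\beta}$, which is about a tenth of $m_1\approx2.45\,\kappa e^{-\beta}$ \cite{DHR}. As an example, take $\kappa=10^9$ GeV and $a=100$ nm, so that $\mu a\approx5$ and $m_1a\approx53$. The corrections in \eqref{teo} are then suppressed by $e^{-2m_1a}$, whereas \eqref{large} gives $|F_{\text{brane}}|<0.84|F_0|$ at every temperature. This compares ideal conductors and should not be read as an experimental limit on $\kappa$.

\section{Conclusion}
We have obtained the electromagnetic Casimir force in the RS model for perfectly conducting plates with any space of current profiles. The $4D$ condition of \cite{Teo} is the case where every profile is allowed. With $N$ profiles the force cannot exceed $N$ times its $4D$ value, and no smaller constant is possible. For identical plates, the enhancement found in earlier work persists at all separations exactly when the plates can carry the zero mode profile together with at least one other. On a single brane, the Kaluza-Klein modes always reduce the force.

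The proofs use only the presence of a zero mode and the linear growth of the masses. They therefore apply to any smooth positive warp factor on a compact interval, including a flat one. Two questions remain open: the sign of the force for general $\cS$ when the thicknesses are finite and unequal, and whether the bound for dielectric plates extends from the free energy to the force.

\end{document}
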